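# Cores and words: An output-optimal derivation of functional equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that derives truncated functional equations without intermediate expression growth. Each diagram of the simplified result is produced once, with its final sign and coefficient. For Dyson–Schwinger equations, functional RG flows, flowing reparametrisations, Polchinski and Wegner flows and (modified) STIs in a given truncation, an equation with $n$ external legs costs $O(n)$ operations per diagram and $O(n)$ memory. This running time is optimal. By contrast, the product-rule method of FunKit can need exponential time for a result with a single diagram. For every other master equation built from propagators, correlation functions, fields, constant tensors and trace logarithms, the time per diagram and the memory are polynomial in $n$, even when terms cancel. Two NP-hardness results delimit further improvements.

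**ALGORITHM SUMMARY**

*Nature of problem:* Given a master equation, a truncation and a set of external legs, list the inequivalent diagrams with non-zero coefficient.

*Solution method:* Diagrams are encoded as words on the lines of finitely many core graphs. An automaton selects one representative per diagram and avoids dead ends.

*Unusual features:* For the standard master equations, diagrams can be counted and accessed individually without listing the others.

*Status:* All bounds are proved. No implementation or timings are reported.

## 1. Introduction

Dyson–Schwinger equations (DSEs) and the functional Renormalisation Group (fRG) describe a quantum field theory through an infinite tower of equations for its vertices [1–3]. Each member of the tower is a functional derivative of one master equation. In applications, a truncation specifies which vertices are kept, and the surviving diagrams are collected by computer algebra.

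The packages DoFun [4] and QMeS [5] do this for particular master equations. Sattler's FunKit [6] does it for arbitrary ones. It applies the product rule once per external leg, truncates the result, and merges diagrams by pairwise comparison. The revised version of [6] adds a C++ backend that follows the same steps. The conclusions of [6] name the growth of intermediate expressions as a basic bottleneck, and attribute it to the approach rather than to the program.

We show that this growth can be avoided. Our derivation has four steps:

1. Shift the field by a test field and expand everything except the propagators. This gives a finite list of *cores*.
2. Write each shifted propagator as a sum over chains of vertices, which we treat as *words*.
3. Build the words from both ends with a finite automaton that keeps one representative per symmetry class.
4. Follow a transition only if it can be completed to a diagram with the required legs.

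As an illustration, consider the twelve-point flow of a scalar theory in which only the four-point vertex enters the loop. The unmerged product rule has 28 091 567 595 terms. The result is one diagram, and our automaton reaches it in five transitions.

Several ingredients are known. Expanding the propagator in its field-dependent part is standard in the fRG and gives the flow of a general vertex [7, 8]. Reducing a graph by removing two-valent vertices is classical [9], as are selecting least representatives [10] and listing or ranking paths of an automaton [11, 12]. Words up to rotation and reflection are treated in [13]. Perturbative diagram generators [14] address a different task, namely all graphs of a given order.

Our contribution is a derivation whose cost is bounded by the size of the final equation, after truncation, symmetries, Grassmann signs and cancellations. We know of no earlier bound of this kind for general master equations.

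Section 2 fixes the notation. Sections 3 and 4 treat a class of master equations containing all the standard ones (Theorem 1), and Section 5 removes this restriction (Theorem 2). Section 6 works through Yang–Mills theory. Section 7 compares with the product rule and states the hardness results (Theorem 3). The appendices contain the remaining proofs.

## 2. Preliminaries & Notation

We use the superfield notation of [2, 6]. The index of $\Phi^a$ comprises a field type, a momentum and group indices. There are finitely many types $i=1,\dots,F$, each commuting or Grassmann. Sources are types without a propagator.

A *master equation* $\mathcal F$ is a finite sum, with rational coefficients, of contracted products of the following objects:

- the field $\Phi^a$;
- constant objects, such as classical vertices $S_{a\dots}$, the regulator, its scale derivative and the field metric;
- correlation functions $X$, such as $\Gamma$ or $\dot\Phi^a$, which carry their own indices and any number of graded-symmetric lower *derivative indices*;
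- the graded-symmetric propagator $G^{ab}$;
- the trace logarithm $\Lambda=\operatorname{STr}\ln G^{-1}$.

Each contraction joins an upper and a lower index. An open index of $\mathcal F$, as in a DSE, is closed with a constant one-index object of its own.

For each type we introduce a test field $\xi_i$ of the same statistics and set $\delta_i=\xi_i^a\,\delta/\delta\Phi^a$. For $\alpha\in\mathbb N^F$ we write $|\alpha|=\sum_i\alpha_i$, $\alpha!=\prod_i\alpha_i!$ and $X[\alpha]=\prod_i\delta_i^{\alpha_i}X$. With unit vectors $e_i$, the derivative rules are

$$
\begin{aligned}
\delta_i\Phi&=\xi_i, & \delta_iX[\alpha]&=X[\alpha+e_i],\\
\delta_iG&=-G\,\Gamma^{(2)}[e_i]\,G, & \delta_i\Lambda&=\operatorname{STr}\big(G\,\Gamma^{(2)}[e_i]\big).
\end{aligned}\tag{1}
$$

Constant objects and test fields have zero derivative. The equation with $n_i$ legs of type $i$ is

$$
\mathcal F_{\mathbf n}=\prod_i\delta_i^{\,n_i}\,\mathcal F,\qquad n=|\mathbf n|\ge1,\qquad \nu=\prod_i(n_i+1).\tag{2}
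$$

Legs of equal type are indistinguishable in (2). Appendix B treats individually labelled legs.

### 2.1 Sign conventions

A *diagram* is one contracted product. Its value includes the usual sign for bringing each upper index directly in front of its lower partner. Appendix A states this rule and checks it against [6].

Constant objects and correlation functions may be declared Grassmann-odd, and graded symmetric or antisymmetric under permutations of their own indices. The objects $\Phi,\xi_i,\Gamma,G,\Lambda$ are even.

An *isomorphism* $g:D\to D'$ matches factors and indices, preserves contractions and any assigned field types, and permutes the indices of each factor by one of its symmetries. Its sign $\operatorname{sgn}g$ is the sign of the permutation of odd factors, times $-1$ for each declared antisymmetry used. Then

$$
D'=\operatorname{sgn}(g)\,D.\tag{3}
$$

A diagram with an automorphism of sign $-1$ vanishes, and we call it *null*.

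All identities below hold for formal sums of diagrams modulo (3). On such sums the $\delta_i$ are derivations. They commute, as one checks on each object from (1).

### 2.2 Truncation and normal form

A *truncation* gives each object of $\mathcal F$, as well as $\Gamma$ and $G$, a finite table of allowed field types on its indices. The tables respect the index symmetries, and derivative indices are listed as multisets. Let $\tau\ge2$ be the total length of the tables and of the list of fields.

The *normal form* of $\mathcal F_{\mathbf n}$ is defined by four operations:

1. Apply (1).
2. Assign field types to all contractions in all possible ways.
3. Discard diagrams that violate a table.
4. Merge isomorphic diagrams, and discard null diagrams and zero coefficients.

This is the result that FunKit's differentiation, truncation and simplification are designed to produce. We denote its number of terms by $N=N(\mathbf n)$.

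### 2.3 Cost

The *delay* of a listing algorithm is the longest time before the first output, between two outputs, or after the last. We count operations and registers of a random-access machine, with unit cost for arithmetic. All integers involved have polynomially many bits in $n$ and $\tau$. Implied constants and exponents may depend on the master equation.

## 3. Deriving functional equations

### 3.1 Shifting the field

Let $\delta=\sum_i\delta_i$ and $\xi=\sum_i\xi_i$. The *content* of a diagram is the vector counting its test fields. Then $\mathcal F_{\mathbf n}$ is $\mathbf n!$ times the part of $e^\delta\mathcal F$ with content $\mathbf n$.

Since $\delta$ is a derivation, $e^\delta$ acts on each factor separately. With $V=\sum_{\alpha\ne0}\Gamma^{(2)}[\alpha]/\alpha!$, we have

$$
e^\delta\Phi=\Phi+\xi,\qquad e^\delta X=\sum_\alpha\frac{X[\alpha]}{\alpha!},\tag{4}
$$

$$
\hat G:=e^\delta G=\sum_{k\ge0}G(-VG)^k,\qquad e^\delta\Lambda=\Lambda-\sum_{k\ge1}\frac1k\operatorname{STr}(-VG)^k.\tag{5}
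$$

Equation (4) is immediate. For (5), replace $\xi$ by $t\xi$. The rules (1) give

$$
\partial_t\hat G=-\hat G(\partial_tV)\hat G,\qquad \partial_te^{t\delta}\Lambda=\operatorname{STr}(\hat G\,\partial_tV).
$$

These equations determine both series order by order from $t=0$, and the right-hand sides of (5) satisfy them.

### 3.2 Cores

A *link* is a factor $\Gamma$ with exactly two indices on propagators and all its other indices, at least one, on test fields. Links are the vertices inserted by (5).

A factor $\Gamma$ of the master equation is *link-like* if exactly two of its indices are on propagators and all others, possibly none, are on fields $\Phi$. These are the only factors that (4) can turn into links. We call $\mathcal F$ *reduced* if it contains neither a link-like factor nor $\Lambda$.

The standard master equations are reduced:

- The right-hand side of the Wetterich equation has no explicit $\Gamma$.
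- In the generalised flow equation and the (modified) STIs, each $\Gamma$ has at most one index on a propagator.
- Polchinski and Wegner flows contain no $G$.
- DSEs and composite-operator equations follow from the substitution $\phi\to\Phi+G\,\delta/\delta\Phi$. Every $\Gamma$ created in this way has at least three indices on propagators.

A *core* is a diagram with assigned field types and no links, in which all factors except the propagators obey the tables. Its propagators are called *lines*, and their indices *ends*. The two ends of a line are denoted $d$ and $\bar d$.

We store test fields on the derivative indices of a factor as a vector $\alpha$. Permutations of equal test fields within such a vector have sign $+1$, and we do not count them as automorphisms.

For the rest of this section and in Section 4, let $\mathcal F$ be reduced.

> **Algorithm details: Cores**
>
> 1. Apply (4) to $\mathcal F$, leaving each $\hat G$ unexpanded.
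> 2. Assign field types, generating only terms whose factors other than $\hat G$ obey the tables.
> 3. Merge isomorphic terms, and discard null terms and zero coefficients.
>
> The result is a list of cores $K$ with coefficients $c_K\ne0$.

This takes time $\tau^{O(1)}$. Indeed, a term of $\mathcal F$ has boundedly many factors and contractions. A core arising from it is determined by three choices: which fields $\Phi$ become test fields, the type of each contraction, and one table entry per correlation function. The entry then fixes that factor's $\alpha$.

Trying the boundedly many reorderings of a core gives its automorphisms and a canonical form. Sorting the canonical forms merges equal cores. The resulting list does not depend on $\mathbf n$.

### 3.3 Words and coefficients

A *letter* $\lambda=(u,\alpha,v)$ is an oriented link allowed by the table of $\Gamma$. Here $u,v$ are the types on its two propagators, and $\alpha\ne0$ is its content. There are at most $\tau^2$ letters. Reversal is defined by $\lambda^*=(v,\alpha,u)$ and $(\lambda_1\cdots\lambda_k)^*=\lambda_k^*\cdots\lambda_1^*$.

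A word *fits* between the types $x$ and $y$ if the propagators

$$
(x,u_1),\ (v_1,u_2),\ \dots,\ (v_k,y)
$$

are allowed. For the empty word, the propagator $(x,y)$ must be allowed.

A *filling* $w$ of $K$ assigns to each end $d$ a word $w_d$ that fits between the types of $d$ and $\bar d$, with $w_{\bar d}=w_d^*$. Replacing the lines by the corresponding chains gives a diagram $D(K,w)$. By (5), its weight is

$$
\omega(w)=\prod_{\text{links}}\frac{-1}{\alpha!}.\tag{6}
$$

Let $A_K$ be the group of permutations of the ends induced by automorphisms of $K$. Its order is bounded, and it acts on fillings by $(gw)_{gd}=w_d$.

**Proposition 1.** The normal form of $\mathcal F_{\mathbf n}$ has exactly one term for each core $K$ in the list and each $A_K$-orbit of fillings for which $D(K,w)$ has content $\mathbf n$. That term is

$$
\mathbf n!\;c_K\,\omega(w)\,\frac{|A_K|}{|\operatorname{Stab}(w)|}\;D(K,w).\tag{7}
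$$

*Proof.* Inserting (5) and truncating gives $\sum_Kc_K\sum_w\omega(w)D(K,w)$.

A core has no links, so the links of $D(K,w)$ are exactly the inserted ones. An isomorphism $D(K,w)\to D(K',w')$ therefore maps maximal chains of propagators and links to maximal chains. It induces an isomorphism $K\to K'$ that carries $w$ to $w'$. Conversely, every such isomorphism of cores extends along the chains. The two isomorphisms have the same sign, since the chains consist of even, graded-symmetric factors.

Hence two of these diagrams are isomorphic precisely when $K=K'$ and the fillings lie in one orbit. Since $K$ is not null, all these isomorphisms have sign $+1$. No $D(K,w)$ is null, and the members of an orbit contribute equally. The orbit has $|A_K|/|\operatorname{Stab}(w)|$ members. ∎

Thus every cancellation in the infinite tower already takes place in the finite list of cores.

## 4. Automatic diagram generation

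### 4.1 One automaton for the whole tower

It remains to choose one filling per orbit. We read all words from both ends at once, following the identity

$$
\hat G=G-GVG+GV\hat GVG.\tag{8}
$$

In each round, an unfinished line closes without a link, closes with one link, or receives one link at each end.

Explicitly, let $w_d=\lambda_1\cdots\lambda_k$. In round $j$, the end $d$ shows the symbol

$$
\begin{cases}
(2,\lambda_j)&\text{if }k\ge2j,\\
(1,\lambda_j)&\text{if }k=2j-1,\\
0&\text{if }k=2j-2,\\
\text{blank}&\text{if }k<2j-2.
\end{cases}
$$

The symbols at all ends form the *column* $C_j$. A filling is uniquely encoded by its non-blank columns $C_1,\dots,C_r$. In this encoding $A_K$ acts on each column separately, even when it reverses a line. We fix a total order on the columns.

> **Algorithm details: The automaton**
>
> A state is a triple $(K,x,H)$, where $H$ is a subgroup of $A_K$. For each end, $x_d$ is either "closed" or the type to which the next propagator attaches.
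>
> From a separate start state, one transition leads to each core. It sets $H=A_K$ and takes $x_d$ to be the type of $d$.
>
> Every further transition reads a column $C$. Closed lines show blanks. Each open line makes one of three moves, where $\lambda=(u,\alpha,v)$ and $\lambda'=(u',\alpha',v')$:
>
> 1. Its ends show $0,0$. The propagator $(x_d,x_{\bar d})$ must be allowed. The line closes.
> 2. Its ends show $(1,\lambda),(1,\lambda^*)$. The propagators $(x_d,u)$ and $(v,x_{\bar d})$ must be allowed. The line closes.
> 3. Its ends show $(2,\lambda),(2,\lambda')$. The propagators $(x_d,u)$ and $(x_{\bar d},u')$ must be allowed. Then $x_d$ becomes $v$, and $x_{\bar d}$ becomes $v'$.
>
> The transition exists only if $C$ is least in its $H$-orbit. It replaces $H$ by the stabiliser of $C$ in $H$.
>
> States with no open line are final and have no outgoing transitions.

The content of a transition is that of the core or links it adds. The number of ends is bounded, so the automaton has size $\tau^{O(1)}$ and can be built in that time.

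**Proposition 2.** Paths of content $\mathbf n$ from the start to a final state correspond bijectively to the terms (7). The final subgroup is $\operatorname{Stab}(w)$, and each path has at most $n/2+2$ transitions.

*Proof.* Without the minimality condition, the three moves generate every filling exactly once. After $j$ columns, $H$ is the subgroup $H_j$ fixing each of $C_1,\dots,C_j$.

An image $gw$ is lexicographically smaller than $w$ exactly when, for some $j$, we have $g\in H_{j-1}$ and $gC_j<C_j$. The minimality condition therefore keeps exactly the least filling of each orbit, and $H_r=\operatorname{Stab}(w)$.

Every column except the last contains a move of the third kind, which adds at least two test fields. This bounds the length. ∎

### 4.2 Listing and counting

**Theorem 1.** Fix a reduced master equation.

(a) Fix also a truncation. After a precomputation independent of $\mathbf n$, the normal form of any $\mathcal F_{\mathbf n}$ can be listed with delay $O(n)$ and memory $O(n)$. Here the constants depend on the truncation too.

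(b) If the truncation is part of the input, delay $O(n)$ is achieved after a precomputation with time and memory $\nu\,\tau^{O(1)}$. This precomputation also gives $N$. Afterwards, the term at any prescribed position in the list can be found in $O(n\log\tau)$ operations.

(c) For every truncation, $\sum_{\mathbf n}N(\mathbf n)\,z_1^{n_1}\cdots z_F^{n_F}$ is a rational function.

The total time in (a) is $O(n(N+1))$. Every term contains $n$ legs, so for $N\ge1$ no algorithm that writes out the equation is faster by more than a constant factor.

*Proof.* (a) For a state $q$, let $P_q\subseteq\mathbb N^F$ be the set of contents of paths from $q$ to a final state. We use two classical, effective results.

First, by Parikh's theorem [15], the letter-count vectors of a regular language form a semilinear set, meaning a finite union of sets $b_0+\mathbb Nb_1+\dots+\mathbb Nb_l$. Taking transitions as letters, $P_q$ is a linear image of such a set and is therefore semilinear.

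Second, by quantifier elimination in Presburger arithmetic [16], a semilinear set is described by a finite Boolean combination of linear inequalities and congruences. We precompute such a description of each $P_q$. Membership can then be tested in $O(1)$ operations.

Now search the paths depth first, keeping track of the content $\mathbf m$ still required. Follow a transition $q\to q'$ of content $\beta$ only if $\mathbf m-\beta\in P_{q'}$. Every transition followed then leads to an output. The depth is $O(n)$ and each state has $O(1)$ transitions, so both the delay and the stack size are $O(n)$.

The coefficient (7) is a product of $O(n)$ factors. The component sign of Appendix A is the parity of a permutation of $O(n)$ symbols. Both take $O(n)$ operations.

(b) For $\mathbf m\le\mathbf n$ componentwise, let $Z(q,\mathbf m)$ count paths of content $\mathbf m$ from $q$ to a final state. For final $q$, it is $1$ at $\mathbf m=0$ and $0$ elsewhere. For other states,

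$$
Z(q,\mathbf m)=\sum_{q\xrightarrow{\ \beta\ }q',\ \beta\le\mathbf m}Z(q',\mathbf m-\beta).\tag{9}
$$

The recursion terminates, because a transition of zero content either leaves the start or enters a final state. Its evaluation costs $\nu\tau^{O(1)}$, and $N=Z(\text{start},\mathbf n)$.

For each pair $(q,\mathbf m)$, store the non-zero summands of (9), with pointers to their successors and with their partial sums. Depth-first search along these lists has delay $O(n)$. One binary search per transition finds a prescribed path in $O(n\log\tau)$ operations.

(c) Let $M(z)$ be the transition matrix, with weight $z^\beta$ for a transition of content $\beta$. By the observation after (9), $M(0)$ is nilpotent. The generating function is a sum of entries of $(1-M(z))^{-1}$. ∎

## 5. Arbitrary master equations

For a non-reduced master equation, cancellations can depend on the words. For example, apply $\Phi^a\delta/\delta\Phi^a-4$ to the right-hand side of the Wetterich equation. At $\Phi=0$, the $n$-point equation is $(n-4)$ times the usual flow, so all its diagrams cancel at $n=4$. Moreover, $\Lambda$ produces rings whose symmetry groups grow with $n$. Both effects can be controlled.

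**Theorem 2.** Fix any master equation. Given a truncation and $\mathbf n$, the normal form of $\mathcal F_{\mathbf n}$ can be listed with delay and memory $(\nu\tau)^{O(1)}$.

If the legs have at most $s$ different types, then $\nu\le(n+1)^s$. In particular, both bounds are polynomial in $n$ for every fixed theory and truncation. The proof occupies the rest of this section.

### 5.1 Weights of chains and rings

Consider a link-like $\Gamma$ together with the $j$ fields attached to it. After applying (4), the terms that are links sum to

$$
V_j=\sum_{\alpha\ne0}(|\alpha|)_j\,\frac{\Gamma^{(2)}[\alpha]}{\alpha!},\qquad (r)_j=r(r-1)\cdots(r-j+1),\quad (r)_0=1.\tag{10}
$$

To see this, note that a link with $r$ test fields arises when all $j$ fields become $\xi$ and $\Gamma$ is differentiated $r-j$ times. Its weight is $1/(r-j)!=(r)_j/r!$. The other terms are not links and become part of the core.

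Each term of $e^\delta\mathcal F$ now consists of a core and a bounded number $\rho$ of rings. The lines of the core are strings $\hat GV_{j_1}\hat G\cdots V_{j_p}\hat G$. Each ring is a closed string of this kind or the series $e^\delta\Lambda-\Lambda$.

For a pattern $J=(j_1,\dots,j_p)$ and a word $y$ with letter contents $\alpha^{(1)},\dots,\alpha^{(k)}$, define

$$
Q_J(y)=\sum_{i_1<\dots<i_p}\ \prod_{l=1}^p\big(|\alpha^{(i_l)}|\big)_{j_l}.\tag{11}
$$

In particular, $Q_\emptyset=1$ and $Q_{(0)}=k$. Expanding $\hat G$ gives the word $y$ the weight $\omega(y)$ times

$$
\begin{array}{ll}
(-1)^p\,Q_J(y)&\text{on a line},\\[1ex]
(-1)^p\,k^{-1}\sum_{\sigma}Q_{\sigma J}(y)&\text{on a closed string},\\[1ex]
-k^{-1}&\text{on a ring from }\Lambda.
\end{array}\tag{12}
$$

Here $\sigma$ runs over the $p$ cyclic shifts. Ring words are non-empty and must fit cyclically.

In the first row, the sum (11) chooses the positions of the $V_{j_l}$. For the second row, place $V_{j_1}$ at the first letter and average over the $k$ rotations. This sums over cyclically ordered tuples of positions, and each such tuple becomes increasing under exactly one shift. The third row is (5). Both ring weights are invariant under rotation.

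Bring isomorphic cores to one representative, retaining null cores. The truncated series becomes

$$
\sum_{K,\rho}\ \sum_w f_{K,\rho}(w)\,\omega(w)\,D(K,w),\tag{13}
$$

where $w$ now comprises a filling and an ordered list of $\rho$ ring words. As in Section 3.2, the cores and the formulae for $f_{K,\rho}$ are found in time $\tau^{O(1)}$.

Let $\mu\ge1$ bound the number of factors in a term of $\mathcal F$. Then $f_{K,\rho}$ depends on the words only through the $Q_J$ whose patterns have length and entries at most $\mu$. There are boundedly many of these integers, and each lies between $0$ and $n^{\mu+\mu^2}$.

### 5.2 Cancellations

Fix $K$ and $\rho$, and write $f=f_{K,\rho}$. Let $\mathcal G$ be the product of the automorphism group of $K$ and the group that permutes and reverses rings. Its order is bounded, and the ring operations have sign $+1$.

By the argument of Proposition 1, a diagram determines $K$ and $\rho$. Two diagrams $D(K,w)$ are isomorphic exactly when they are related by $\mathcal G$ and ring rotations. The resulting class $\mathcal O(w)$ has at most $|\mathcal G|\,n^\rho$ members. Define

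$$
\bar f(w)=\frac1{|\mathcal G|}\sum_{g\in\mathcal G}\operatorname{sgn}(g)\,f(gw).\tag{14}
$$

Since $D(K,gw)=\operatorname{sgn}(g)D(K,w)$, replacing $f$ by $\bar f$ leaves (13) unchanged. The function $\bar f$ is rotation invariant and satisfies $\bar f(gw)=\operatorname{sgn}(g)\bar f(w)$. Hence it vanishes on null diagrams, and $\bar f(w)D(K,w)$ is constant on each class. The coefficient in the normal form is therefore

$$
\mathbf n!\;\omega(w)\,|\mathcal O(w)|\,\bar f(w).\tag{15}
$$

Reversing a word reverses the patterns in (11). Thus $\bar f(w)$ is determined by the same integers $Q_J$ as $f(w)$, and these integers decide whether the diagram survives.

### 5.3 Listing

> **Algorithm details: Arbitrary master equations**
>
> 1. Build a deterministic automaton that reads $K$, $\rho$, and then one word per line and per ring, each followed by an end marker.
> 2. Let its state record $K$, $\rho$, the current line or ring, the first and last field types of the current word, the content so far, and the $Q_J$ of all words so far. Appending a letter $\lambda$ of content $\alpha$ updates these by $Q_{(J,j)}(y\lambda)=Q_{(J,j)}(y)+(|\alpha|)_j\,Q_J(y)$.
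> 3. Allow only fitting words and contents at most $\mathbf n$. Accept if the final content is $\mathbf n$ and $\bar f\ne0$. Delete all states that cannot reach acceptance.
> 4. List the accepted inputs lexicographically. Output an input, with coefficient (15), if it is the least member of its class.

The automaton is acyclic. Since $n<\nu$, it has size $(\nu\tau)^{O(1)}$. Its accepted inputs are listed with polynomial delay. The test in step 4 takes polynomial time, because it can run through the whole class.

The accepted inputs form a union of classes, each of size at most $b=O(n^{\mu})$. The first $tb$ inputs therefore meet at least $t$ classes, and the least member of each of these has already been output. So the first $t$ outputs appear within $t\,(\nu\tau)^{O(1)}$ steps. The run ends after at most $Nb$ inputs.

Finally, we use the following theorem of Capelli and Strozecki [17]. Suppose the solutions of a listing problem have polynomial size and can be recognised in polynomial time. If an algorithm with polynomial memory produces the first $t$ solutions in $t$ times polynomial time, for every $t$, then some algorithm lists them with polynomial delay and polynomial memory.

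We pad the input to length $\nu\tau$. Solutions are recognised using (14), (15) and the test in step 4. To cover the time after the last output, hold each output back until the next is found or the run ends. The case $N=0$ is detected in step 3. The cited theorem now gives Theorem 2. ∎

## 6. Worked example: Yang–Mills theory

We use the truncation of [6]. It has gluon and ghost propagators, the vertices $AAA$, $AAAA$ and $A\bar cc$, and vanishing background fields. Consider the flow of the $n$-gluon vertex, starting from $\mathcal F=\frac12G^{ab}\partial_tR_{ab}$. There are two cores, each with one line.

The gluon core has $c_K=\frac12$, and $A_K=\mathbb Z_2$ reverses its line. There are two letters, which we call $1$ and $2$ after their number of external gluons. Let a word have $k$ letters, of which $k_2$ equal $2$. Its coefficient (7) is

$$
\frac{(-1)^k\,n!}{2^{k_2}\,|\operatorname{Stab}(w)|},\tag{16}
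$$

where the stabiliser has order $2$ for palindromes and order $1$ otherwise.

The ghost core has $c_K=1$ and trivial $A_K$, and exactly one word fits. Appendix A gives its contribution as

$$
-\,n!\;G^{c\bar c}\big(\Gamma_{A\bar cc}\,G^{c\bar c}\big)^n\,\partial_tR_{\bar cc}.\tag{17}
$$

Neighbouring ghost indices in (17) are contracted cyclically, without further signs.

For $n=2$, the words $11$ and $2$ have coefficients $1$ and $-\frac12$, and the ghost loop has coefficient $-2$. These are the three terms printed in Section 3.3 of the original version of [6]. For $n=4$, the words $1111$, $112$, $121$ and $22$ have coefficients $12$, $-12$, $-6$ and $3$, and the ghost loop has coefficient $-24$.

The number of words up to reversal is the mean of the number of all words and the number of palindromes. Adding the ghost loop, and including $n=0$, gives

$$
\sum_{n\ge0}N(n)z^n=\frac12\left[\frac1{1-z-z^2}+\frac{1+z+z^2}{1-z^2-z^4}\right]+\frac1{1-z}.\tag{18}
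$$

Multi-loop terms are treated in the same way. The gluon DSE contains $-\frac16S^{(4)}GGG\,\Gamma^{(3)}$, whose core has $A_K=S_3$. One additional gluon on a line gives an orbit of three fillings, so the squint diagram has coefficient $(-\frac16)(-1)\cdot3=\frac12$. Placing the gluon on $\Gamma^{(3)}$ gives a different core, the sunset, with coefficient $-\frac16$.

## 7. Comparisons and limits

Apply the product rule to the Wetterich equation. Each new leg either joins an existing vertex or creates a vertex on a propagator. After $n$ derivatives there is one term for each ordered partition of the legs, and hence there are at least $n!$ terms.

Merging before truncation leaves exponentially many. For identical legs, the distinct diagrams correspond to compositions of $n$ up to reversal. Their number is $2^{n-2}+2^{\lfloor n/2\rfloor-1}$.

| $n$ | 2 | 4 | 6 | 8 | 10 | 12 |
|---|---:|---:|---:|---:|---:|---:|
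| Product rule, unmerged | 3 | 75 | 4 683 | 545 835 | 102 247 563 | 28 091 567 595 |
| Untruncated, fully merged | 2 | 6 | 20 | 72 | 272 | 1 056 |
| $N$, Yang–Mills | 3 | 5 | 10 | 22 | 52 | 128 |
| $N$, scalar with only $\Gamma^{(4)}$ | 1 | 1 | 1 | 1 | 1 | 1 |

*Table 1: Term counts for the $n$-point flow, obtained from the counting formulae. The first two rows refer to terms before field types are assigned. The algorithm of Theorem 1 constructs only the $N$ final terms.*

Any method that first forms the untruncated derivative, including the one described in [6], thus needs $\Omega(2^n)$ operations for the scalar example. Theorem 1 needs $O(n)$.

Our polynomial bounds assume a fixed master equation and a bounded number of external field types. Neither assumption can be dropped unless $\mathrm P=\mathrm{NP}$.

**Theorem 3.** Deciding whether $N>0$ is NP-hard in each of the following settings, with the truncation as part of the input:

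(a) The master equation is the Wetterich equation, and the legs may have arbitrarily many types.

(b) There is one external leg, and a reduced master equation is part of the input.

The proof is in Appendix C. Unless $\mathrm P=\mathrm{NP}$, neither setting admits even a total running time polynomial in the input and output sizes. Running such an algorithm up to its time bound for empty output would decide whether $N=0$.

## 8. Conclusions

Intermediate expression growth is not inherent in the derivation of functional equations. For the standard master equations, one finite automaton describes the entire truncated tower, and each equation can be written down in time proportional to its length. For all other master equations in the vocabulary of Section 2, polynomial time per diagram and polynomial memory suffice in any fixed theory.

Some limitations remain. The constants grow with the master equation and, in Theorem 1(a), with the truncation. Only an implementation can show where the gain sets in for practical calculations.

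The external derivatives must obey (1). FunKit's custom rules and multi-index derivatives can be used to construct $\mathcal F$, but towers generated by them are not covered. Finally, we simplify by graph isomorphism only. Identities of particular tensor bases belong to the subsequent tracing step, whose cost we do not change.

## Appendix A. Sign rule details

We use the standard sign rule of super-linear algebra [18]. Write each factor as its indices followed by its name. Grassmann indices and names of odd objects count as odd symbols. The parity of a component is the total parity of its symbols.

Rearrange the string so that each upper index is directly followed by its lower partner, with all names at the end in their original order. The value of the diagram is the index sum of the product of components, multiplied by the sign of this permutation of odd symbols. The order of the contracted pairs is irrelevant, since each pair is even.

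Exchanging neighbouring factors $X$ and $Y$ changes the product of components by their Grassmann sign. It changes the permutation sign by the same factor, with one further minus sign if both names are odd. Likewise, a graded-symmetric exchange of indices produces two equal signs, which cancel. A declared antisymmetry leaves one minus sign. This proves (3).

In components, the propagator rule in (1) becomes

$$
\frac{\delta G^{ba}}{\delta\Phi^f}=-(-1)^{bf}(-1)^{dd}\,G^{bc}\,\Gamma_{cfd}\,G^{da}.
$$

Here $(-1)^{ab}$ is $-1$ if both indices are Grassmann and $1$ otherwise. The first sign moves $f$ past $b$, and the second reverses the pair $d$. This is the rule used in [6]. Any sign in a master equation beyond the sign rule is absorbed into a constant object.

For the Wetterich equation, this object is $\mathcal R_{ba}=\partial_tR_{ab}$. In the ghost loop (17), each link has one reversed Grassmann pair. The resulting $(-1)^n$ cancels the sign of $\omega$. The remaining minus sign comes from $\mathcal R_{\bar cc}=-\partial_tR_{\bar cc}$.

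## Appendix B. Labelled external legs

The listing bounds of Theorems 1 and 2 also hold when all legs are distinguished.

Replace $\xi_i$ by a sum of $n_i$ distinct test fields. The multilinear part of $\mathcal F_{\mathbf n}$, divided by $\mathbf n!$, is the labelled derivative. It therefore suffices to list the inequivalent labellings of each term $c_DD$ of the normal form.

Group the test fields of $D$ into *boxes*. Equal test fields on the derivative indices of one factor form one box, and every other test field is a box by itself. Let $B$ be the permutation group induced on the boxes by automorphisms of $D$.

For reduced $\mathcal F$, the group $B$ has bounded order and is found in $O(n)$ operations from the core automorphisms that fix $w$. In general it has polynomial order and is found by trying $\mathcal G$ and all ring rotations.

Inequivalent labellings are the $B$-orbits of assignments of labels to boxes that respect types and box sizes. The action is free, because every box is non-empty. All isomorphisms have sign $+1$, because $D$ is not null. Each orbit thus has the non-zero coefficient

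$$
\frac{c_D\,|B|}{\mathbf n!}\prod_{\text{boxes}}(\text{size})!\,.
$$

Assign the labels one at a time. At each step, choose a non-full box of the right type that is least in its orbit under the pointwise stabiliser of all earlier choices. As in Proposition 2, this selects one assignment per orbit. There are no dead ends, because the stabiliser preserves the non-empty set of available boxes. The delay is therefore polynomial.

For bounded $|B|$, keep a doubly linked list of the eligible boxes for each subgroup and each type present. Unlink a box when it fills, and restore it on backtracking [19]. The lists take $O(n)$ operations to set up, and each step costs $O(1)$. The delay and additional memory are then $O(n)$.

## Appendix C. Proof of Theorem 3

We reduce from two NP-complete problems [20].

(a) *Exact cover by 3-sets* asks whether $\{1,\dots,n\}$ is a disjoint union of members of a given family of triples.

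Take commuting fields $\phi,\chi_1,\dots,\chi_n$. Allow only $\phi\phi$ for the propagator and the regulator derivative. For each given triple $\{i,j,k\}$, allow the vertex $\Gamma_{\phi\phi\chi_i\chi_j\chi_k}$. Request one leg of each type $\chi_i$.

There is one core, and its fillings with the requested content are the ordered exact covers. By Proposition 1, $N>0$ exactly when an exact cover exists.

(b) *Clique* asks whether a simple graph has $k$ pairwise adjacent vertices. We may assume $k\ge4$.

Let $\mathcal F$ be $h_a\Phi^a$, with $h$ constant, times a product of $k$ factors $\Gamma^{(k-1)}$ in which every two are joined by a propagator. This master equation is reduced.

Take one commuting field for each graph vertex $v$, and one further commuting field $\chi$. Allow the propagators corresponding to edges, the vertices $\Gamma_{v\cdots v}$ with $k-1$ equal indices, and $h_\chi$. Request one leg of type $\chi$.

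No allowed $\Gamma$ contains $\chi$, so the derivative must act on $\Phi$. The surviving assignments of field types are precisely the ordered $k$-cliques. All isomorphisms have sign $+1$, so nothing cancels. Hence $N>0$ exactly when the graph has a $k$-clique. ∎
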